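\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title[Algebraicity modulo $p$ and sections of large order]
{Algebraicity modulo $p$, hypergeometric series and sections of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vargas-Montoya proved that the reduction modulo $p$ of a hypergeometric series
${}_nF_{n-1}$ with rational parameters of common denominator $d$, prime to $p$,
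is algebraic of degree at most $p^{n^2\varphi(d)}$, provided that it exists and
that the hypergeometric equation is irreducible. We give a self-contained proof
of about a page. We first show that a series is algebraic modulo $p$ when its
sections of large order lift to a single differential module in characteristic
zero. We then compute these sections for hypergeometric series by a congruence
of Dwork type. The argument treats small and large primes alike, does not need
irreducibility, and gives the better bound $p^{n\ell}-1$, where $\ell$ is the
order of $p$ modulo $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $\Zp$ be the ring of rational numbers with
denominator prime to $p$. A series $f=\sum_{k\ge0}a(k)z^k\in\Zp[[z]]$ has a
\emph{reduction}
\[
f_{|p}=\sum_{k\ge0}(a(k)\bmod p)\,z^k\in\Fp[[z]],
\]
which may be algebraic over $\Fp(z)$ even though $f$ is transcendental over
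$\Q(z)$. By theorems of Furstenberg \cite{Fu} and Deligne \cite{De}, the
reductions of diagonals of algebraic series are always algebraic. Adamczewski
and Bell \cite{AB} showed that their degrees grow at most polynomially with $p$.
The same behaviour is expected of Siegel's $G$-functions. Over $\Q$, the
conjecture recorded in \cite{VM21} reads as follows.

\begin{conj}[Adamczewski--Delaygue]\label{conj}
If a $G$-function $f\in\Q[[z]]$ has a reduction at infinitely many primes, then
there is a constant $c$ such that, for all but finitely many of these primes,
$f_{|p}$ is algebraic over $\Fp(z)$ of degree less than $p^c$.
\end{conj}

We are concerned with the generalized hypergeometric series
\[
{}_nF_{n-1}(\underline\alpha,\underline\beta,z)
=\sum_{k\ge0}\frac{(\alpha_1)_k\cdots(\alpha_n)_k}
{(\beta_1)_k\cdots(\beta_{n-1})_k\,k!}\,z^k ,
\]
where $\underline\alpha=(\alpha_1,\dots,\alpha_n)$,
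$\underline\beta=(\beta_1,\dots,\beta_{n-1},1)$, $(x)_0=1$ and
$(x)_k=x(x+1)\cdots(x+k-1)$. Some families of these series were treated in
\cite{ABD}. The main theorem of Vargas-Montoya's paper \cite{VM21} is an
explicit form of Conjecture~\ref{conj} for them. Our aim is a short proof of
that theorem, in the following stronger form.

\begin{theo}\label{main}
Let $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_{n-1}\in\Q\setminus\Z_{\le0}$
and $\beta_n=1$, and let $d$ be the least common multiple of their denominators.
Let $p$ be a prime not dividing $d$ such that
$f={}_nF_{n-1}(\underline\alpha,\underline\beta,z)$ lies in $\Zp[[z]]$. Put
$q=p^\ell$, where $\ell\ge1$ is the multiplicative order of $p$ modulo $d$. Then
there are $c_0,\dots,c_n\in\Fp(z)$, not all zero, such that
\begin{equation}\label{relation}
c_0f_{|p}+c_1(f_{|p})^{q}+\cdots+c_n(f_{|p})^{q^n}=0 .
\end{equation}
In particular, $f_{|p}$ is algebraic over $\Fp(z)$ and
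\[
\deg(f_{|p})\le p^{n\ell}-1<p^{n^2\varphi(d)},
\]
where $\varphi$ is Euler's function.
\end{theo}

In \cite{VM21}, the bound $p^{n^2\varphi(d)}$ is obtained for the same primes,
under the further assumption that $\alpha_i-\beta_j\notin\Z$ for all $i,j$. The
proof constructs a strong Frobenius structure on the hypergeometric equation. It
uses Levelt's rigidity theorem, a decomposition theorem of Christol for $p$-adic
differential systems, and the Riemann--Hilbert correspondence.

More elementary approaches have appeared since. By a detailed study of the
$p$-adic properties of the coefficients, Vargas-Montoya \cite{VM24} obtained the
degree bound $p^{2^n\varphi(d)}$, together with a height bound, for parameters
in $(0,1]$ and $p>2d$. Refining this strategy, Caruso, F\"urnsinn and
Vargas-Montoya \cite{CFV} already obtained a relation of the shape
\eqref{relation} when $p>2d\max\{|\alpha_i|+1,|\beta_j|+1\}$. These two results
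leave out small primes that are covered by \cite{VM21}. The work closest to ours
is that of Caruso and F\"urnsinn \cite{CF}, who prove algebraicity at every
prime of good reduction, including those dividing $d$. They compute the sections
of order $p$ of a hypergeometric series by means of multiplicative congruences.
This expresses its reduction through $p$-th powers of other hypergeometric
series, and an annihilating polynomial is computed from a system of such
relations.

We start from the same congruence as \cite{CF}, and shorten what follows in two
ways. First, we take sections of order $Q$ in a single step, where $Q$ is a large
power of $q$. Each parameter $\gamma$ is then replaced by $\fr\gamma$ or
$\fr\gamma+1$, where $\fr\gamma$ is the representative of $\gamma$ modulo $\Z$
in $(0,1]$. So there is no iteration to follow, and no family of series closed
under sections to construct. Second, we count dimensions \emph{before} reducing
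modulo $p$. All these sections lift to combinations of the derivatives of one
series $g\in\Q[[z]]$, and $g$ satisfies a differential equation of order $n$.
Any $n+1$ of the lifts are therefore linearly dependent, and a linear dependence
survives reduction at every prime. This gives algebraicity and the degree bound
at once, without computing the valuation of any hypergeometric coefficient or
deciding which sections vanish. Our proof relies on none of the results cited
above. It says nothing about the existence of Frobenius structures, which is of
independent interest in \cite{VM21}.

Section~\ref{sec:criterion} states a criterion for algebraicity,
Proposition~\ref{criterion}, and Section~\ref{sec:poch} states the congruence,
Proposition~\ref{congruence}. Their proofs occupy Sections~\ref{sec:proof1}
and~\ref{sec:proof2}. In Section~\ref{sec:hyp} we deduce Theorem~\ref{main} and
give examples.

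\section{Sections and algebraicity modulo $p$}\label{sec:criterion}

From now on $p$ is a fixed prime and $\delta=z\frac{d}{dz}$. Let $Q$ be a power
of $p$. The \emph{sections of order $Q$} of $u=\sum_k u(k)z^k\in\Fp[[z]]$ are
the series
\[
\Lambda_{Q,r}u=\sum_{k\ge0}u(Qk+r)z^k,\qquad 0\le r<Q .
\]
Since $v(z^Q)=v(z)^Q$ for every $v\in\Fp[[z]]$, we have
\begin{equation}\label{decomp}
u=\sum_{r=0}^{Q-1}z^r(\Lambda_{Q,r}u)^Q .
\end{equation}

\begin{defi}
Let $g\in\Q[[z]]$. Consider those series $P(\delta)g$, with $P\in\Q[X]$, that
lie in $\Zp[[z]]$. We write $V_p(g)$ for the $\Fp(z)$-subspace of $\Fp((z))$
spanned by their reductions.
\end{defi}

Neither $g$ nor $P$ is required to have coefficients in $\Zp$.

\begin{prop}\label{criterion}
Let $g\in\Q[[z]]$ be annihilated by an operator of order $n$ in
$\Q(z)[\delta]$, let $q>1$ be a power of $p$, and let $u\in\Fp[[z]]$. Suppose
that, for every sufficiently large $m$, all sections of order $q^m$ of $u$ lie
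in $V_p(g)$. Then $u,u^q,\dots,u^{q^n}$ are linearly dependent over $\Fp(z)$.
\end{prop}

The passage from sections to a relation between Frobenius powers is the
classical argument from the proof of Christol's theorem \cite{CKMR}. Counting
dimensions over $\Fp(z)$ rather than over $\Fp$ is also a feature of the work of
Adamczewski, Bostan and Caruso on diagonals \cite{ABC}.

\section{Sections and Pochhammer symbols}\label{sec:poch}

\begin{defi}
For nonzero rational numbers $x$ and $x'$, we write $x\sim x'$ if
$x/x'\in1+p\Zp$.
\end{defi}

As $1+p\Zp$ is a multiplicative group, such relations can be multiplied and
divided. Moreover,
\begin{equation}\label{additive}
x\sim x'\ \text{ and }\ x\in\Zp
\quad\Longrightarrow\quad
x'\in\Zp\ \text{ and }\ x'\equiv x\pmod p .
\end{equation}

\begin{prop}\label{congruence}
Let $Q$ be a power of $p$, and let $\gamma,y\in\Zp\setminus\Z_{\le0}$ be such
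that $t=Qy-\gamma$ belongs to $\{0,\dots,Q-1\}$. Given $r\in\{0,\dots,Q-1\}$,
put $\gamma'=y$ if $r\le t$, and $\gamma'=y+1$ if $r>t$. Then, for all $k\ge0$,
\[
(\gamma)_{Qk+r}\sim(\gamma)_r\,(Q!)^k\,(\gamma')_k .
\]
\end{prop}

Congruences of this kind go back to Dwork \cite{Dw}. The case $Q=p$ is, up to
notation, the congruence used in \cite[Section~3]{CF}, and the proof for general
$Q$ follows the same idea.

\section{Proof of Proposition~\ref{criterion}}\label{sec:proof1}

We first show that $\dim V_p(g)\le n$. Let $h_0,\dots,h_n\in\Zp[[z]]$ each be of
the form $P(\delta)g$. By the differential equation, the $\Q(z)$-span of
$g,\delta g,\dots,\delta^{n-1}g$ is stable under $\delta$, so it contains all
the $h_i$. Hence
\[
A_0h_0+\cdots+A_nh_n=0
\]
for some $A_i\in\Z[z]$, not all zero. After dividing by a power of $p$, we may
assume that the $A_i$ are not all in $p\Z[z]$. Reduction modulo $p$ then gives a
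nontrivial relation between the reductions of the $h_i$. Thus any $n+1$ of the
series that span $V_p(g)$ are linearly dependent, and $\dim V_p(g)\le n$.

Let $v_1,\dots,v_n$ span $V_p(g)$. By the hypothesis, by \eqref{decomp} and by
the additivity of $x\mapsto x^p$, there is an $m_0\ge1$ such that
\[
u\in\Fp(z)\,v_1^{q^m}+\cdots+\Fp(z)\,v_n^{q^m}\qquad\text{for all }m\ge m_0 .
\]
Put $M=m_0+n$. For $0\le i\le n$, take $m=M-i$ and raise to the power $q^i$.
This gives
\[
u^{q^i}\in\Fp(z)\,v_1^{q^M}+\cdots+\Fp(z)\,v_n^{q^M}.
\]
The $n+1$ series $u^{q^i}$ thus lie in one space of dimension at most $n$, so
they are linearly dependent. \qed

\section{Proof of Proposition~\ref{congruence}}\label{sec:proof2}

The number $s=Q\gamma'-\gamma-r$ equals $t-r$ if $r\le t$, and $Q+t-r$ if $r>t$.
In both cases $s\in\{0,\dots,Q-1\}$. We have
\[
\frac{(\gamma)_{Q(k+1)+r}}{(\gamma)_{Qk+r}}
=\prod_{e=0}^{Q-1}(\gamma+r+Qk+e)
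=\prod_{j=-s}^{Q-1-s}\bigl(Q(\gamma'+k)+j\bigr).
\]
The factor with $j=0$ is $Q(\gamma'+k)$. The other values of $j$ meet each
nonzero class modulo $Q$ exactly once. So the other factors can be written as
$i+Qw_i$, with $i=1,\dots,Q-1$ and $w_i\in\Zp$. Since $Q$ is a power of $p$ and
$0<i<Q$, we have $Q/i\in p\Zp$, whence $i+Qw_i\sim i$. Therefore
\[
\frac{(\gamma)_{Q(k+1)+r}}{(\gamma)_{Qk+r}}\sim Q!\,(\gamma'+k),
\]
and the proposition follows by induction on $k$. \qed

\section{The generalized hypergeometric series}\label{sec:hyp}

Recall that $\fr\gamma$ is the element of $(0,1]$ congruent to $\gamma$ modulo
$\Z$.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $f=\sum_k a(k)z^k$. We apply Proposition~\ref{criterion} to $u=f_{|p}$ and
\[
g=\sum_{k\ge0}
\frac{(\fr{\alpha_1})_k\cdots(\fr{\alpha_n})_k}
{(\fr{\beta_1}+1)_k\cdots(\fr{\beta_{n-1}}+1)_k\,k!}\,z^k .
\]
The ratio of consecutive coefficients shows that $g$ is annihilated by
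\[
\delta\prod_{j<n}(\delta+\fr{\beta_j})-z\prod_{i\le n}(\delta+\fr{\alpha_i}),
\]
which has order $n$.

Let $Q=q^m$, and let $\gamma$ be one of the $\alpha_i$ or $\beta_j$. Since
$Q\equiv1\pmod d$, the number $t=Q\fr\gamma-\gamma$ is an integer. For large $m$
we have $t\ge0$, because $\fr\gamma>0$. For large $m$ we also have
$Q-t=Q(1-\fr\gamma)+\gamma>0$, because either $\fr\gamma<1$ or $\gamma$ is a
positive integer. So, for all large $m$, Proposition~\ref{congruence} applies to
every parameter $\gamma$, with $y=\fr\gamma$.

Fix such an $m$, and fix $r\in\{0,\dots,Q-1\}$. Each $\gamma'$ is $\fr\gamma$ or
$\fr\gamma+1$. For $\beta_n=1$ we have $t=Q-1$, so $\beta_n'=1$. The factors
$(Q!)^k$ cancel between numerator and denominator, and we get
\[
a(Qk+r)\sim b(k):=a(r)\,
\frac{(\alpha'_1)_k\cdots(\alpha'_n)_k}{(\beta'_1)_k\cdots(\beta'_{n-1})_k\,k!}.
\]
By \eqref{additive}, the series $h=\sum_k b(k)z^k$ lies in $\Zp[[z]]$ and its
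reduction is $\Lambda_{Q,r}f_{|p}$. On the other hand, the identity
$(x+1)_k=(1+k/x)(x)_k$ gives
\[
h=a(r)
\prod_{\substack{i\le n\\ \alpha_i'=\fr{\alpha_i}+1}}
\Bigl(1+\frac{\delta}{\fr{\alpha_i}}\Bigr)
\prod_{\substack{j<n\\ \beta_j'=\fr{\beta_j}}}
\Bigl(1+\frac{\delta}{\fr{\beta_j}}\Bigr)\;g .
\]
Hence $\Lambda_{Q,r}f_{|p}\in V_p(g)$, and Proposition~\ref{criterion} yields
\eqref{relation}.

Finally, $f_{|p}\ne0$ because $a(0)=1$. So $f_{|p}$ is a root of the nonzero
polynomial $\sum_i c_iY^{q^i-1}$, whose degree is at most $p^{n\ell}-1$. This is
less than $p^{n^2\varphi(d)}$, since $\ell$ divides $\varphi(d)$.
\end{proof}

\begin{rem}
The bound is attained for $n=1$. Take $d=p^\ell-1$ and $\alpha_1=1/d$, so that
$f=(1-z)^{-1/d}\in\Zp[[z]]$. Then $1/f_{|p}$ is a root of $Y^d-(1-z)$, which is
irreducible over $\Fp(z)$ by Eisenstein's criterion.
\end{rem}

We end with the two examples of \cite{VM21}, from which we take the statements
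on the existence of reductions.

For $\underline\alpha=(\frac19,\frac49,\frac59)$ and
$\underline\beta=(\frac13,1,1)$, the series has a reduction at every prime
$p\ne3$. Here $n=3$, $d=9$ and $\ell$ divides $6$. Theorem~\ref{main} shows that
the degree is less than $p^{3\ell}\le p^{18}$ for all these primes, including
$p=2$. The bound of \cite{VM21} is $p^{54}$.

For $\underline\alpha=(\frac13,\frac12)$ and $\underline\beta=(\frac5{12},1)$,
we have $n=2$, $d=12$ and $\ell\le2$. The degree is thus less than $p^4$ at every
prime $p>3$ where the reduction exists, against $p^{16}$ in \cite{VM21}. If
$p\equiv1\pmod{12}$, the reduction exists and has degree less than $p^2$. This
last bound was obtained in \cite{VM24} for $p>24$, and Theorem~\ref{main} shows
that it holds for $p=13$ as well.

\end{document}
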